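\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FOP}{\mathrm{FOP}}
\newcommand{\NFOP}{\mathrm{NFOP}}
\newcommand{\IFOP}{\mathrm{IFOP}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\NIP}{\mathrm{NIP}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\NTP}{\mathrm{NTP}}
\newcommand{\FTP}{\mathrm{FTP}}
\newcommand{\rel}{\mathrel{\rho}}
\newcommand{\seq}{\subseteq}
\newcommand{\miff}{\quad\Leftrightarrow\quad}
\newcommand{\clqed}{\hfill$\dashv_{\text{\scriptsize claim}}$}

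\begin{document}

\title{A dichotomy for the functional order property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that a formula with the order property has the independence property, unless the theory has the strict order property. We prove a dichotomy of this kind in every arity. If a formula has the $k$-dimensional functional order property ($\FOP_k$) but not the $k$-independence property ($\IP_k$), then the theory has $\SOP_3$ and, when $k\geq 2$, also $\TP_2$. So for $k\geq 2$, higher arity stability and higher arity dependence coincide in all simple, $\NSOP_1$, and $\NTP_2$ theories. For $k=2$ the same holds for Takeuchi's version of ternary stability, and in $\NTP_2$ theories we characterize $2$-dependence by a finite bound on a number of types. Finally, we show that Shelah's theorem for formulas does not generalize verbatim: for every $k\geq 2$ there is an $\NSOP_5$ theory in which some formula has $\FOP_k$ but not $\IP_k$.
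\end{abstract}

\subjclass[2020]{03C45}
\maketitle

\section{Introduction}

One of the organizing results of classification theory is Shelah's theorem that instability has only two sources. If a formula has the order property in a complete theory $T$, then either it has the independence property or $T$ has the strict order property \cite[Theorem II.4.7]{Sh90}. Thus stability and NIP agree in the absence of definable partial orders with infinite chains, and in particular they agree for simple theories.

Both stability and NIP now have higher arity versions. The version of NIP is due to Shelah \cite{Sh14}, and was developed by Chernikov, Palac\'in, and Takeuchi \cite{CPT} and by Chernikov and Hempel \cite{CH2,CH3}. The version of stability was found by Terry and Wolf \cite{TW1,TW2} in their work on hypergraph and arithmetic regularity. Its model theory was developed by Abd Aldaim, Conant, and Terry \cite{ACT}. The definitions are as follows.

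\begin{definition}
Let $\varphi(x_1,\ldots,x_{k+1})$ be a formula, and let $\M\models T$ be a monster model.
\begin{enumerate}[$(1)$]
\item $\varphi$ has $\FOP_k$ if there are $(a_f)_{f:\omega^{k-1}\to\omega}$ and $(b^1_i)_{i<\omega},\ldots,(b^k_i)_{i<\omega}$ with
\[
\M\models\varphi(a_f,b^1_{i_1},\ldots,b^k_{i_k})\miff i_k\leq f(i_1,\ldots,i_{k-1}).
\]
\item $\varphi$ has $\IP_k$ if there are $(a_X)_{X\seq\omega^k}$ and $(b^1_i)_{i<\omega},\ldots,(b^k_i)_{i<\omega}$ with
\[
\M\models\varphi(a_X,b^1_{i_1},\ldots,b^k_{i_k})\miff (i_1,\ldots,i_k)\in X.
\]
\end{enumerate}
The theory $T$ is $\NFOP_k$ (resp., $\NIP_k$) if no formula has $\FOP_k$ (resp., $\IP_k$).
\end{definition}

For $k=1$ one recovers stability and NIP. In general $\NFOP_k\Rightarrow\NIP_k\Rightarrow\NFOP_{k+1}$, and both implications are strict \cite[Propositions 2.8 and 3.27]{ACT}. The examples in \cite{ACT} separating $\NFOP_k$ from $\NIP_k$ are built from linear orders. The algebraic examples there, such as smoothly approximable structures and bilinear forms over stable fields, are shown to be $\NFOP_2$ by arguments separate from those giving $\NIP_2$. Likewise, the recent framework of Kim \cite{Kim} treats the higher arity order and independence properties as parallel hierarchies. To our knowledge, no analogue of Shelah's theorem has been available for any $k\geq 2$. Our main result provides one (see Theorem \ref{thm:main}).

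\begin{theorem}\label{thm:intro-main}
Suppose some formula has $\FOP_k$ but not $\IP_k$ in $T$. Then $T$ has $\SOP_3$. If $k\geq 2$, then $T$ also has $\TP_2$.
\end{theorem}

The second conclusion has no counterpart for $k=1$, as dense linear orders show. We actually obtain a $(k+1)$-ary strengthening of $\TP_2$ (Definition \ref{def:FTP}). Since simple and $\NSOP_1$ theories are $\NSOP_3$ \cite{Sh96,DS}, we have the following consequence.

\begin{corollary}\label{cor:intro}
Let $k\geq 2$, and suppose $T$ is simple, $\NSOP_1$, or $\NTP_2$. Then a formula is $\NFOP_k$ in $T$ if and only if it is $\NIP_k$ in $T$. In particular, $T$ is $\NFOP_k$ if and only if it is $\NIP_k$.
\end{corollary}

So in each of these classes, a proof of $k$-dependence is automatically a proof of higher arity stability. We illustrate this with multilinear forms in Corollary \ref{cor:multi}. We note that $\NSOP_3$ and $\NSOP_1$ are now known to be equivalent, by theorems of Mutchnik \cite{Mut} and Chernikov \cite{Ch}. Our proofs do not use this.

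For $k=2$ there is a competing notion of ternary stability, due to Takeuchi \cite{Tak}. It forbids a property weaker than $\FOP_2$, called $\IFOP_2$ in \cite{ACT} and $\mathrm{OP}_2$ elsewhere. In Section \ref{sec:two} we show that this too collapses to $\IP_2$, and that much more is true in the $\NTP_2$ case. By a \emph{slice} of $\varphi(x,y,z)$ we mean the $0$-$1$ matrix of truth values of $\varphi(a,b_i,c_j)$, where $a$ is arbitrary and $(b_i)_{i\in I}$ and $(c_j)_{j\in J}$ are infinite mutually indiscernible sequences.

\begin{theorem}\label{thm:intro-two}
Let $\varphi(x,y,z)$ be a formula.
\begin{enumerate}[$(a)$]
\item Assume $T$ is $\NSOP_3$. Then $\varphi$ is $\NIP_2$ if and only if there is a finite bound on the heights of half-graphs in slices of $\varphi$.
\item Assume $T$ is $\NTP_2$. Then $\varphi$ is $\NIP_2$ if and only if there is a finite bound on the number of distinct rows in slices of $\varphi$.
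\end{enumerate}
In either case, $\IFOP_2$, $\FOP_2$, and $\IP_2$ are equivalent for $\varphi$.
\end{theorem}

The rows of a slice are the $\varphi$-types over $\{a\}\times\{c_j:j\in J\}$ realized by the $b_i$. These are the types counted in the characterizations of $\NIP_2$ in \cite{CH2} and of $\NFOP_2$ in \cite[Theorem 2.16]{ACT}. The bounds there are infinite cardinals depending on $|J|$, and part $(b)$ replaces them by an integer.

One would expect $\SOP_3$ in Theorem \ref{thm:intro-main} to be replaceable by the strict order property, as it is for $k=1$. This is false (see Theorem \ref{thm:example}).

\begin{theorem}\label{thm:intro-example}
For every $k\geq 2$ there is an $\NSOP_5$ theory in which some formula has $\FOP_k$ but not $\IP_k$.
\end{theorem}

Thus, for formulas, Theorem \ref{thm:intro-main} is within one level of the best possible in the $\SOP_n$ hierarchy. Two questions are not settled here. We do not know whether $\SOP_3$ can be improved to $\SOP_4$. Also, the theory in Theorem \ref{thm:intro-example} has $\IP_k$ through another formula, and we do not know whether a \emph{theory} with $\FOP_k$ must have $\IP_k$ or the strict order property. See Problem \ref{prob}.

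We now describe the proof of Theorem \ref{thm:intro-main}. A witness to $\FOP_k$ compares a function $f(u_1,\ldots,u_k)$ of the first $k$ variables with a function $g(w)$ of the last. Shelah's argument rearranges the last variable by transposing adjacent elements of an indiscernible sequence. In higher arity this only permutes the values of $g$, which falls far short of $\IP_k$. Our idea is to repeat the rearrangement $k$ times, each time with a different variable in the role of the object variable, and on an indiscernible array of growing dimension. After $j$ steps, $g$ may depend arbitrarily on $u_1,\ldots,u_j$ and $w$. After $k$ steps, the formula codes every relation. Section \ref{sec:between} sets up these stages, and Section \ref{sec:proof} shows that either $\NSOP_3$ or $\NTP_2$ lets one pass from each stage to the next.

Several ingredients come from earlier work. Besides the transposition argument of \cite{Sh90}, we use the two-formula criterion for $\SOP_3$ from \cite[Claim 2.19]{Sh96}, in the form given in \cite[Lemma 2.3]{Ch}. Moving an indiscernible sequence by automorphisms, in order to turn one realization into many, is used in \cite{CPT,CH2,ACT}. The example in Section \ref{sec:example} is a model companion in the style of Cherlin, Shelah, and Shi \cite{CSS}. A two-sided form of $\FOP_k$ is the subject of Abd Aldaim's thesis \cite{AA}, which we have not seen. It may well coincide with one of our intermediate stages, and we claim no novelty for their definition.

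\subsection*{Notation}
We fix an integer $k\geq 1$ and, except in Section \ref{sec:example}, a complete theory $T$ with monster model $\M$. We write $[n]$ for $\{1,\ldots,n\}$. An empty product of sets is a singleton. If $\psi$ is a formula and $S$ is a statement, then $\psi^{[S]}$ denotes $\psi$ when $S$ is true and $\neg\psi$ when $S$ is false. A \emph{$\varphi$-conjunction} is a finite conjunction of formulas obtained from $\varphi$ and $\neg\varphi$ by renaming variables.

For $n\geq 3$, $T$ has $\SOP_n$ if there are a formula $\theta(z,z')$ and tuples $(c_i)_{i<\omega}$ such that $\theta(c_i,c_j)$ holds for all $i<j$, while $\theta(z_0,z_1)\wedge\ldots\wedge\theta(z_{n-1},z_0)$ is inconsistent. Allowing parameters in $\theta$ makes no difference, since they can be added to the tuples. We say $T$ has $\TP_2$ if there are a formula $\chi(x,y)$, an integer $m$, and tuples $(b_{n,s})_{n,s<\omega}$ such that each row $\{\chi(x,b_{n,s}):s<\omega\}$ is $m$-inconsistent, and each path $\{\chi(x,b_{n,h(n)}):n<\omega\}$, for $h\colon\omega\to\omega$, is consistent.

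\section{Between $\FOP_k$ and $\IP_k$}\label{sec:between}

In this section and the next, $\varphi(x_1,\ldots,x_{k+1})$ is a fixed formula and $\rho$ denotes one of the relations $\leq$ and $=$. The case of equality comes at no extra cost, and will be needed in Section \ref{sec:two}.

\subsection{Intermediate properties}

\begin{definition}
Given $0\leq j\leq k$, we say that $\varphi$ has property $P_j(\rho)$ if the following holds. For all nonempty finite sets $X_1,\ldots,X_k,W$, and all functions
\[
f\colon X_1\times\ldots\times X_k\to\Z^+\quad\text{and}\quad g\colon X_1\times\ldots\times X_j\times W\to\Z^+,
\]
there are tuples $(a^i_u)_{i\in[k],u\in X_i}$ and $(c_w)_{w\in W}$, not necessarily distinct, such that
\[
\M\models\varphi(a^1_{u_1},\ldots,a^k_{u_k},c_w)\miff g(u_1,\ldots,u_j,w)\rel f(u_1,\ldots,u_k).
\]
\end{definition}

The two ends of this scale are the properties we wish to compare.

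\begin{proposition}\label{prop:ends}$~$
\begin{enumerate}[$(a)$]
\item $\varphi$ has $P_0(\leq)$ if and only if it has $\FOP_k$.
\item $\varphi$ has $P_k(\rho)$ if and only if it has $\IP_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part $(a)$. Take a witness to $\FOP_k$, and identify $X_2,\ldots,X_k$ with subsets of $\omega$. For $u\in X_1$, extend $f(u,\cdot)$ to some $f_u\colon\omega^{k-1}\to\omega$. Then set $a^1_u=a_{f_u}$, $a^i_u=b^{i-1}_u$ for $2\leq i\leq k$, and $c_w=b^k_{g(w)}$. Conversely, let $X_1$ be a finite set of functions $\omega^{k-1}\to\omega$, let $X_2=\ldots=X_k=W=\{0,\ldots,n\}$, and set $f(h,\bar u)=h(\bar u)+1$ and $g(w)=w+1$. Then $P_0(\leq)$ provides an arbitrary finite part of a witness to $\FOP_k$, and compactness applies.

Part $(b)$. Given $S\seq X_1\times\ldots\times X_k\times W$, let $f$ be constantly $1$, and let $g$ be $1$ on $S$ and $2$ elsewhere. This shows that $P_k(\rho)$ holds exactly when $\varphi$ codes every finite $(k+1)$-partite relation. By compactness, the latter is equivalent to $\IP_k$ (see also \cite[Proposition 5.2]{CPT}).
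\end{proof}

We now fix $0\leq j<k$ and set up notation for passing from $P_j(\rho)$ to $P_{j+1}(\rho)$. In this step $x_{j+1}$ is the object variable, and we write $x$ for it. Let $\Lambda=[k]\backslash\{j+1\}$. Given nonempty finite sets $(X_i)_{i\in\Lambda}$, let
\[
D=X_1\times\ldots\times X_j\quad\text{and}\quad E=X_{j+2}\times\ldots\times X_k.
\]
A \emph{parameter system} is a family $A=(a^i_u)_{i\in\Lambda,u\in X_i}$ with $a^i_u\in\M^{x_i}$. Given such an $A$, and $d\in D$ and $e\in E$, we write
\[
\varphi_{d,e}(x,z)=\varphi(a^1_{d_1},\ldots,a^j_{d_j},x,a^{j+2}_{e_{j+2}},\ldots,a^k_{e_k},z).
\]

\begin{lemma}\label{lem:criterion}
Suppose that for all nonempty finite $(X_i)_{i\in\Lambda}$ and all $m,N\geq 1$, there are a parameter system $A$ and tuples $c_1,\ldots,c_m$ such that
\begin{equation}\label{eq:goal}
\bigwedge_{d\in D,\,e\in E}\ \bigwedge_{w\in[m]}\varphi_{d,e}(x,c_w)^{[g(d,w)\,\rho\, f(d,e)]}
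\end{equation}
is consistent for all $f\colon D\times E\to[N]$ and $g\colon D\times[m]\to[N]$. Then $\varphi$ has $P_{j+1}(\rho)$.
\end{lemma}
\begin{proof}
Let $f\colon D\times X_{j+1}\times E\to[N]$ and $g\colon D\times X_{j+1}\times[m]\to[N]$ be given. For each $u\in X_{j+1}$, let $a^{j+1}_u$ realize (\ref{eq:goal}) for the functions $f(\cdot,u,\cdot)$ and $g(\cdot,u,\cdot)$.
\end{proof}

\subsection{Indiscernible arrays}

Property $P_j(\rho)$ gives the last variable one independent coordinate for each $d\in D$. Accordingly, we will use arrays indexed by $\Q^D$ in place of sequences. A \emph{box} is a set $S=\prod_{d\in D}S_d$ with each $S_d\seq\Q$ finite. Given an array $(c_t)_t$, we write $c_S$ for the tuple $(c_t)_{t\in S}$, re-indexed by $\prod_{d\in D}[|S_d|]$ using the increasing enumerations of the sets $S_d$.

\begin{definition}
An array $(c_t)_{t\in\Q^D}$ is \textbf{indiscernible over $A$} if the type of $c_S$ over $A$, for $S$ a box, depends only on the sizes $(|S_d|)_{d\in D}$.
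\end{definition}

Note that in this case, if $t^1,\ldots,t^m\in\Q^D$ are strictly increasing in every coordinate, then the type of $(c_{t^1},\ldots,c_{t^m})$ over $A$ depends only on $m$.

\begin{lemma}\label{lem:array}
Suppose $\varphi$ has $P_j(\rho)$, and fix nonempty finite sets $(X_i)_{i\in\Lambda}$. Then there are a parameter system $A$ and an array $(c_t)_{t\in\Q^D}$, indiscernible over $A$, with the following property. For each $f\colon D\times E\to\Q$ there is some $a_f$ such that, for all $d\in D$, $e\in E$, and $t\in\Q^D$,
\[
\M\models\varphi_{d,e}(a_f,c_t)\miff t_d\rel f(d,e).
\]
\end{lemma}
\begin{proof}
For each $n\geq1$, apply $P_j(\rho)$ with $W=[n]^D$ and $X_{j+1}=[n]^{D\times E}$, and with the functions $(d,h,e)\mapsto h(d,e)$ and $(d,t)\mapsto t_d$. By compactness, we obtain a parameter system $A$ and an array $(c'_t)_{t\in(\Z^+)^D}$ such that
\begin{equation}\label{eq:cuts}
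\big\{\varphi_{d,e}(x,c'_t)^{[t_d\,\rho\, h(d,e)]}:d\in D,\ e\in E,\ t\in(\Z^+)^D\big\}
\end{equation}
is consistent for every $h\colon D\times E\to\Z^+$.

Given $n\geq 1$ and $h\colon D\times E\to[n]$, let $\theta_{n,h}((z_\tau)_{\tau\in[n]^D})$ be the formula
\[
\exists x\bigwedge_{d\in D,\,e\in E}\ \bigwedge_{\tau\in[n]^D}\varphi_{d,e}(x,z_\tau)^{[\tau_d\,\rho\, h(d,e)]}.
\]
Suppose $S\seq(\Z^+)^D$ is a box with all sides of size $n$, and let $s_d\colon[n]\to S_d$ be the increasing enumerations. Applying (\ref{eq:cuts}) to the function $(d,e)\mapsto s_d(h(d,e))$, we see that $c'_S$ satisfies $\theta_{n,h}$. So by the product Ramsey theorem \cite[Section 5.1]{GRS} and compactness, there is an array $(c_t)_{t\in\Q^D}$, indiscernible over $A$, such that $c_S$ satisfies every $\theta_{n,h}$ whenever all sides of $S$ have size $n$.

Now fix $f\colon D\times E\to\Q$. Any finite subset of $\Q^D$ lies in a box $S$ whose sides have a common size $n$, and such that $f(d,e)\in S_d$ for all $d$ and $e$. The formula $\theta_{n,h}(c_S)$, with $h(d,e)=s_d^{-1}(f(d,e))$, says that the requirements on $a_f$ for $t\in S$ are consistent. So $a_f$ exists by compactness.
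\end{proof}

\section{Proof of the dichotomy}\label{sec:proof}

We keep the notation of Section \ref{sec:between}. In particular, $0\leq j<k$.

\subsection{The strong order property}

We begin with a version of Shelah's transposition argument for several formulas. Unlike a formula and its negation, these formulas need not cover all possibilities. This is why we obtain $\SOP_3$ rather than the strict order property.

\begin{lemma}\label{lem:perm}
Assume $T$ is $\NSOP_3$. Let $(c_s)_{s\in\Q}$ be an indiscernible sequence over $A$, and let $\psi_1(x,z),\ldots,\psi_N(x,z)$ be formulas over $A$. Call a word $\sigma\in[N]^n$ \emph{realized} if $\bigwedge_{s\in[n]}\psi_{\sigma(s)}(x,c_s)$ is consistent. If all weakly increasing words are realized, then all words are realized.
\end{lemma}
\begin{proof}
By indiscernibility, the indices $1,\ldots,n$ can be replaced by any increasing $n$-tuple of rationals. So deleting letters from a realized word leaves a realized word. Let $\sigma^{(m)}$ be the result of repeating each letter of $\sigma$ exactly $m$ times, and call $\sigma$ \emph{good} if $\sigma^{(m)}$ is realized for all $m$. Weakly increasing words are good, and any word is obtained from a weakly increasing one by transposing adjacent letters. So it suffices to assume that $\sigma=\sigma_0\,p\,q\,\sigma_1$ is good, where $p,q\in[N]$, and show that $\sigma_0\,q\,p\,\sigma_1$ is good.

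Fix $m\geq 1$. Let $\theta(x)$ be the conjunction which describes $\sigma_0^{(m)}$ on some increasing tuple of indices below $0$, and $\sigma_1^{(m)}$ on some increasing tuple of indices above $1$. Choose an increasing sequence of indices in the interval $(0,1)$, and group the corresponding $c_s$ into consecutive $m$-tuples $\bar c_0,\bar c_1,\ldots$. Then $(\bar c_i)_{i<\omega}$ is indiscernible over $A$ together with the parameters of $\theta$. Define
\[
\alpha(x,\bar z)=\theta(x)\wedge\bigwedge_{r\in[m]}\psi_p(x,z_r)\quad\text{and}\quad
\beta(x,\bar z)=\theta(x)\wedge\bigwedge_{r\in[m]}\psi_q(x,z_r).
\]
To show that $(\sigma_0\,q\,p\,\sigma_1)^{(m)}$ is realized, we need $\beta(x,\bar c_0)\wedge\alpha(x,\bar c_1)$ to be consistent. Suppose it is not. Then $\beta(x,\bar c_i)\wedge\alpha(x,\bar c_l)$ is inconsistent for all $i<l$.

Since $\sigma$ is good, compactness provides, for each $i<\omega$, some $a_i$ satisfying $\alpha(x,\bar c_l)$ for all $l<i$, and $\beta(x,\bar c_l)$ for all $l\geq i$. Let $\xi(x\bar z,x'\bar z')$ be the formula
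\[
\beta(x,\bar z')\wedge\alpha(x',\bar z)\wedge\neg\exists u\big(\beta(u,\bar z)\wedge\alpha(u,\bar z')\big).
\]
Then $\xi(a_i\bar c_i,a_l\bar c_l)$ holds for all $i<l$. By $\NSOP_3$, there is a $\xi$-cycle $b_0\bar d_0$, $b_1\bar d_1$, $b_2\bar d_2$. Its first edge gives $\beta(b_0,\bar d_1)$, and its third edge gives $\alpha(b_0,\bar d_2)$. But its second edge says that $\beta(u,\bar d_1)\wedge\alpha(u,\bar d_2)$ has no solution, which is a contradiction.
\end{proof}

We apply this to the array of Lemma \ref{lem:array}, one direction at a time.

\begin{proposition}\label{prop:sop}
Assume $T$ is $\NSOP_3$. If $\varphi$ has $P_j(\leq)$, then it has $P_{j+1}(\leq)$.
\end{proposition}
\begin{proof}
We verify the hypothesis of Lemma \ref{lem:criterion}. Fix $(X_i)_{i\in\Lambda}$, $m$, and $N$. Let $A$ and $(c_t)_{t\in\Q^D}$ be given by Lemma \ref{lem:array}, and for $w\in[m]$ set $c_w=c_{(w,\ldots,w)}$. Now fix $f\colon D\times E\to[N]$. Given a family of nonempty words $\bar\sigma=(\sigma_d)_{d\in D}$, with $\sigma_d\in[N]^{n_d}$, let $\Phi_{\bar\sigma}(x)$ be the formula
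\[
\bigwedge_{d\in D,\,e\in E}\ \bigwedge_{t\in\prod_{d'\in D}[n_{d'}]}\varphi_{d,e}(x,c_t)^{[\sigma_d(t_d)\leq f(d,e)]}.
\]

\noindent\emph{Claim:} $\Phi_{\bar\sigma}(x)$ is consistent for every $\bar\sigma$.

\noindent\emph{Proof:} We use induction on the number of $d\in D$ such that $\sigma_d$ is not weakly increasing. Suppose first that there are none. Let $f'(d,e)$ be the number of $s\in[n_d]$ with $\sigma_d(s)\leq f(d,e)$. For $s\in[n_d]$ we have $s\leq f'(d,e)$ if and only if $\sigma_d(s)\leq f(d,e)$. So $a_{f'}$ realizes $\Phi_{\bar\sigma}(x)$.

Now suppose $\sigma_{d_*}$ is not weakly increasing. For $s\in\Q$, let $S(s)$ be the box whose side in direction $d_*$ is $\{s\}$, and whose side in each direction $d\neq d_*$ is $[n_d]$. The sequence $(c_{S(s)})_{s\in\Q}$ is indiscernible over $A$. For $p\in[N]$, let $\psi_p$ be the formula over $A$ such that, for every $s$, $\psi_p(x,c_{S(s)})$ is
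\[
\bigwedge_{e\in E}\ \bigwedge_{t\in S(s)}\Big(\varphi_{d_*,e}(x,c_t)^{[p\leq f(d_*,e)]}\wedge\bigwedge_{d\neq d_*}\varphi_{d,e}(x,c_t)^{[\sigma_d(t_d)\leq f(d,e)]}\Big).
\]
A nonempty word $\sigma$ is realized, in the sense of Lemma \ref{lem:perm}, exactly when $\Phi_{\bar\sigma'}(x)$ is consistent, where $\bar\sigma'$ is $\bar\sigma$ with $\sigma_{d_*}$ replaced by $\sigma$. By induction this holds for all weakly increasing $\sigma$. So by Lemma \ref{lem:perm} it holds for $\sigma=\sigma_{d_*}$.\clqed\medskip

Finally, given $g\colon D\times[m]\to[N]$, let $\sigma_d=(g(d,1),\ldots,g(d,m))$. The conjuncts of $\Phi_{\bar\sigma}(x)$ indexed by the diagonal points $t=(w,\ldots,w)$ form precisely (\ref{eq:goal}). So (\ref{eq:goal}) is consistent by the claim.
\end{proof}

\subsection{The tree property of the second kind}

The second half of our dichotomy produces a $\TP_2$ pattern whose rows are indexed by a grid of dimension $k-1$.

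\begin{definition}\label{def:FTP}
A formula $\chi(x,y_1,\ldots,y_{k-1},z)$ has the \textbf{functional tree property} $\FTP_k$ if there are an integer $m$ and sequences $(b^1_n)_{n<\omega},\ldots,(b^{k-1}_n)_{n<\omega}$, $(c_s)_{s<\omega}$ such that the following hold, where $b_{\bar n}=(b^1_{n_1},\ldots,b^{k-1}_{n_{k-1}})$.
\begin{enumerate}[$(i)$]
\item For each $\bar n\in\omega^{k-1}$, the set $\{\chi(x,b_{\bar n},c_s):s<\omega\}$ is $m$-inconsistent.
\item For each $h\colon\omega^{k-1}\to\omega$, the set $\{\chi(x,b_{\bar n},c_{h(\bar n)}):\bar n\in\omega^{k-1}\}$ is consistent.
\end{enumerate}
\end{definition}

If $k\geq 2$, then the rows indexed by the tuples $(n,\ldots,n)$ witness $\TP_2$.

\begin{proposition}\label{prop:tp}
Assume no $\varphi$-conjunction has $\FTP_k$. If $\varphi$ has $P_j(\rho)$, then it has $P_{j+1}(\rho)$.
\end{proposition}
\begin{proof}
We again use Lemma \ref{lem:criterion}. Fix $(X_i)_{i\in\Lambda}$, $m$, and $N$. Take tuples of variables $y_i=(y_{i,u})_{u\in X_i}$ for $i\in\Lambda$, and $z=(z_\tau)_{\tau\in[N]^D}$. Note that $|\Lambda|=k-1$. For each of the finitely many $f\colon D\times E\to[N]$, let $\chi_f(x,(y_i)_{i\in\Lambda},z)$ be the $\varphi$-conjunction
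\[
\bigwedge_{d\in D,\,e\in E}\ \bigwedge_{\tau\in[N]^D}\varphi(y_{1,d_1},\ldots,y_{j,d_j},x,y_{j+2,e_{j+2}},\ldots,y_{k,e_k},z_\tau)^{[\tau_d\,\rho\, f(d,e)]}.
\]

Given $M\geq 1$, apply Lemma \ref{lem:array} to the larger sets $X'_i=X_i\times[M]$, with corresponding products $D'$ and $E'$. This yields a parameter system $A'=(a^i_{(u,n)})$ and an array $(c_t)_{t\in\Q^{D'}}$. Let $\pi\colon D'\to D$ be the projection. We define the following tuples.
\begin{enumerate}[\hspace{5pt}$\ast$]
\item For $i\in\Lambda$ and $n\in[M]$, let $b^i_n=(a^i_{(u,n)})_{u\in X_i}$. For $\bar n\in[M]^\Lambda$, let $b_{\bar n}=(b^i_{n_i})_{i\in\Lambda}$.
\item For $s\in\Z^+$ and $\tau\in[N]^D$, let $c_{s,\tau}=c_t$, where $t_{d'}=sN+\tau_{\pi(d')}$ for all $d'\in D'$. Let $C_s=(c_{s,\tau})_{\tau\in[N]^D}$.
\end{enumerate}
The index sets of $C_1,C_2,\ldots$ are translates of one another, and occupy successive intervals in every direction. So $(C_s)_{s\in\Z^+}$ is an indiscernible sequence over $A'$.\medskip

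\noindent\emph{Claim 1:} For every $f$ and every $h\colon[M]^\Lambda\to\Z^+$, the set $\{\chi_f(x,b_{\bar n},C_{h(\bar n)}):\bar n\in[M]^\Lambda\}$ is consistent.

\noindent\emph{Proof:} A pair $(d',e')\in D'\times E'$ is the same thing as a triple $(d,e,\bar n)\in D\times E\times[M]^\Lambda$, and here $d=\pi(d')$. Define $f'(d',e')=h(\bar n)N+f(d,e)$. Then
\begin{align*}
\M\models\varphi_{d',e'}(a_{f'},c_{h(\bar n),\tau})&\miff \big(h(\bar n)N+\tau_d\big)\rel\big(h(\bar n)N+f(d,e)\big)\\
&\miff\tau_d\rel f(d,e).
\end{align*}
So $a_{f'}$ realizes the set.\clqed\medskip

\noindent\emph{Claim 2:} For some $M$ there is $\bar n\in[M]^\Lambda$ such that $\bigwedge_{s\in[m]}\chi_f(x,b_{\bar n},C_s)$ is consistent for every $f$.

\noindent\emph{Proof:} Suppose not. For each $M$, color each $\bar n\in[M]^\Lambda$ by some $f$ for which the conjunction is inconsistent. By indiscernibility, $\{\chi_f(x,b_{\bar n},C_s):s\in\Z^+\}$ is then $m$-inconsistent. Neither the set of colors nor the formulas $\chi_f$ depend on $M$. So by the product Ramsey theorem there is a single $f$ such that, as $M$ varies, we find subgrids $\prod_{i\in\Lambda}Y_i\seq[M]^\Lambda$ of color $f$ with all $Y_i$ arbitrarily large. By Claim 1 and compactness, $\chi_f$ has $\FTP_k$, contrary to assumption.\clqed\medskip

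Fix $M$ and $\bar n$ as in Claim 2. Let $A$ be the parameter system $b_{\bar n}$ for $(X_i)_{i\in\Lambda}$, and for $w\in[m]$ let $c_w=c_{w,(1,\ldots,1)}$. Suppose we are given $f\colon D\times E\to[N]$ and $g\colon D\times[m]\to[N]$. Let $a$ realize $\bigwedge_{s\in[m]}\chi_f(x,b_{\bar n},C_s)$. From each block $C_w$, select the entry $c^*_w=c_{w,\tau}$ with $\tau=g(\cdot,w)$. By definition of $\chi_f$,
\[
\M\models\varphi_{d,e}(a,c^*_w)\miff g(d,w)\rel f(d,e).
\]
The indices of $c^*_1,\ldots,c^*_m$ in $\Q^{D'}$ are strictly increasing in every coordinate, and so are those of $c_1,\ldots,c_m$. Therefore these two tuples have the same type over $A'$, and (\ref{eq:goal}) is consistent.
\end{proof}

\subsection{The main theorem and first applications}

\begin{theorem}\label{thm:main}
Suppose $\varphi(x_1,\ldots,x_{k+1})$ does not have $\IP_k$ in $T$.
\begin{enumerate}[$(a)$]
\item If $\varphi$ has $\FOP_k$, then $T$ has $\SOP_3$.
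\item If $\varphi$ has $\FOP_k$ or $P_0(=)$, then some $\varphi$-conjunction has $\FTP_k$. So if $k\geq 2$, then $T$ has $\TP_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:ends}, $\varphi$ has $P_0(\rho)$ but not $P_k(\rho)$, where $\rho$ is $\leq$ in the case of $\FOP_k$. So there is $j<k$ such that $\varphi$ has $P_j(\rho)$ but not $P_{j+1}(\rho)$. Now $(a)$ follows from Proposition \ref{prop:sop}, and $(b)$ from Proposition \ref{prop:tp}.
\end{proof}

This proves Theorem \ref{thm:intro-main}. Corollary \ref{cor:intro} follows, since any formula with $\IP_k$ has $\FOP_k$.

As an application, we extend the alternating case of \cite[Theorem 1.7]{ACT} from bilinear to multilinear forms. Following \cite{CH3}, an alternating $k$-linear form on a vector space $V$ is \emph{non-degenerate} if each nonzero element of $\bigwedge^{k-1}V$ induces a nonzero linear functional on $V$.

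\begin{corollary}\label{cor:multi}
Let $k\geq 2$, and let $T$ be the two-sorted theory of an infinite dimensional vector space over a field $K$, with a non-degenerate alternating $k$-linear form. Then $T$ is $\NFOP_k$ if and only if $K$ is stable.
\end{corollary}
\begin{proof}
Chernikov and Hempel \cite{CH3} prove that $T$ is $\NIP_k$ when $K$ is NIP, and that $T$ is $\NSOP_1$ when $K$ is $\NSOP_1$. So if $K$ is stable, then $T$ is $\NFOP_k$ by Corollary \ref{cor:intro}.

For the converse, take linearly independent vectors $(v_{i,l})_{i\in[k-1],l\in[n]}$. The products $v_{1,l_1}\wedge\ldots\wedge v_{k-1,l_{k-1}}$ are linearly independent, and hence so are the functionals they induce. Thus one can choose $(v_{k,l})_{l\in[n]}$ so that the form takes any prescribed values on the tuples $(v_{1,l_1},\ldots,v_{k,l_k})$. By \cite[Proposition 5.5]{ACT}, a $k$-linear form with this property over an unstable field yields $\FOP_k$.
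\end{proof}

\begin{remark}
Terry and Wolf \cite{TW2} show that a hereditary class of $3$-uniform hypergraphs has regular decompositions with ``linear error" if and only if it is $\NFOP_2$. Consider the finite induced subhypergraphs of a $3$-uniform hypergraph definable in an $\NSOP_3$ or $\NTP_2$ theory. By Theorem \ref{thm:main}, this class has such decompositions as soon as it has bounded $\mathrm{VC}_2$-dimension.
\end{remark}

\section{Results for $k=2$}\label{sec:two}

The goal of this section is to prove Theorem \ref{thm:intro-two}. Fix a formula $\varphi(x,y,z)$. The property $\IFOP_2$ is defined like $\FOP_2$, except that $a_f$ is only required for weakly increasing $f\colon\omega\to\omega$.

Let $\rho$ be $\leq$ or $=$. A \emph{$\rho$-pattern of height $n$} in a slice consists of rows $i_1,\ldots,i_n$ and columns $j_1,\ldots,j_n$, in any order, such that the entry at $(i_p,j_q)$ is $1$ exactly when $q\rel p$. A \emph{half-graph} is a $\leq$-pattern.

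\begin{lemma}\label{lem:slice}
Suppose slices of $\varphi$ contain $\rho$-patterns of arbitrarily large height. Assume either that $T$ is $\NSOP_3$ and $\rho$ is $\leq$, or that $T$ is $\NTP_2$. Then $\varphi$ has $\IP_2$.
\end{lemma}
\begin{proof}
By two applications of the Erd\H{o}s--Szekeres theorem, we may assume $p\mapsto i_p$ and $p\mapsto j_p$ are monotone in each of the patterns. Reversing a sequence preserves mutual indiscernibility, so we may assume both maps are increasing. By compactness, there are mutually indiscernible $(b_i)_{i\in\Q}$ and $(c_j)_{j\in\Q}$, and some $a$, such that $\varphi(a,b_i,c_j)$ holds if and only if $j\rel i$. We will show that for all $m,N\geq 1$ and all $f\colon[m]\to[N]$, the formula
\begin{equation}\label{eq:rows}
\bigwedge_{s\in[m]}\ \bigwedge_{q\in[N]}\varphi(x,b_s,c_q)^{[q\,\rho\, f(s)]}
\end{equation}
is consistent. This gives $P_0(\rho)$, as in the proof of Proposition \ref{prop:ends}$(a)$, and then $\IP_2$ follows from Theorem \ref{thm:main}.\medskip

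\noindent\emph{Case 1:} $T$ is $\NSOP_3$ and $\rho$ is $\leq$.

For $p\in[N]$, let $\psi_p(x,y)$ be $\bigwedge_{q\in[N]}\varphi(x,y,c_q)^{[q\leq p]}$. The sequence $(b_i)_{i\in\Q}$ is indiscernible over $c_1,\ldots,c_N$, and $\psi_p(a,b_i)$ holds whenever $p\leq i<p+1$. So every weakly increasing word is realized. By Lemma \ref{lem:perm}, the word $(f(1),\ldots,f(m))$ is realized, as required.\medskip

\noindent\emph{Case 2:} $T$ is $\NTP_2$.

Let $\chi(x,\bar y,\bar z)$ be $\bigwedge_{p,q\in[N]}\varphi(x,y_p,z_q)^{[q\,\rho\, p]}$. For $n<\omega$, let $C_n=(c_{nN+1},\ldots,c_{nN+N})$. Choose increasing $N$-tuples $B_{n,s}$ from $(b_i)_{i\in\Q}$, for $n,s<\omega$, which follow one another in the lexicographic order on $(n,s)$. For any $h\colon\omega\to\omega$, the concatenation of $B_{0,h(0)},B_{1,h(1)},\ldots$ has the same type over $(c_j)_{j\in\Q}$ as $b_1,b_2,\ldots$. So, by choice of $a$, the set $\{\chi(x,B_{n,h(n)},C_n):n<\omega\}$ is consistent.

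Since $T$ is $\NTP_2$, there are $n$ and $r_1<\ldots<r_m$ such that $\bigwedge_{s\in[m]}\chi(x,B_{n,r_s},C_n)$ is consistent. Let $b^*_s$ be entry number $f(s)$ of $B_{n,r_s}$. Then (\ref{eq:rows}) is consistent with $(b^*_1,\ldots,b^*_m,C_n)$ in place of $(b_1,\ldots,b_m,c_1,\ldots,c_N)$. These tuples have the same type by mutual indiscernibility, so we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro-two}]
In any theory, $\IP_2$ implies $\FOP_2$, which implies $\IFOP_2$. Suppose $(a_f)$, $(b_i)_{i<\omega}$, $(c_j)_{j<\omega}$ witness $\IFOP_2$. Given $i_1<\ldots<i_n$ and $j_1<\ldots<j_n$, there is a weakly increasing $f$ with $f(i_p)=j_p$ for all $p$. Hence $\exists x\bigwedge_{p,q}\varphi(x,b_{i_p},c_{j_q})^{[q\leq p]}$ holds. These statements are preserved when we extract mutually indiscernible sequences. So slices of $\varphi$ contain half-graphs of every height, and thus have arbitrarily many distinct rows.

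It remains to show that $\varphi$ has $\IP_2$ if the bound in $(a)$ or $(b)$ fails. For $(a)$, this is Lemma \ref{lem:slice}. For $(b)$, consider a slice with at least $2^{n+1}$ distinct rows, and start with a pool of $2^{n+1}$ such rows. At step $q\in[n]$, choose a column $j_q$ which is not constant on the pool. It splits the pool in two. Choose $i_q$ from a smallest part, and keep the other part as the new pool. Writing $\mu(p,q)$ for the entry at $(i_p,j_q)$, we have $\mu(p,q)\neq\mu(q,q)$ for all $p>q$.

By Ramsey's theorem, there are $\delta,\epsilon\in\{0,1\}$ and arbitrarily large such configurations in which $\mu(q,q)=\delta$ for all $q$, and $\mu(p,q)=\epsilon$ for all $p<q$. Since $\IP_2$ is invariant under negation, we may assume $\delta=1$. If $\epsilon=0$, these configurations are $=$-patterns. If $\epsilon=1$, they are half-graphs after reversing the enumerations. In both cases Lemma \ref{lem:slice} applies.
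\end{proof}

\section{The strict order property can fail}\label{sec:example}

In this section we prove Theorem \ref{thm:intro-example}. Assume $k\geq 2$. The idea is to impose an order-like constraint on a $(k+1)$-ary relation, but only along the cliques of an auxiliary graph. The constraint rules out $\IP_k$, while non-edges of the graph leave room to close up cycles.

\subsection{The theory}

Our language consists of unary relations $U_1,\ldots,U_{k+1}$, a binary relation $G$, and a $(k+1)$-ary relation $R$.

\begin{definition}$~$
\begin{enumerate}[$(1)$]
\item A \textbf{cell} is a tuple in $U_1\times\ldots\times U_{k+1}$ whose entries are pairwise $G$-adjacent.
\item A \textbf{frame} is a structure in which $U_1,\ldots,U_{k+1}$ is a partition (possibly with empty parts), $G$ is a graph with no edge inside a part, and $R$ holds only on cells.
\item A \textbf{switch} in a frame consists of four cells of the form $(\bar y,u,w)$, $(\bar y,u',w')$, $(\bar y,u,w')$, $(\bar y,u',w)$, where $\bar y\in U_1\times\ldots\times U_{k-1}$, such that $R$ holds on the first two and fails on the last two.
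\item $T_0$ is the universal theory of frames with no switch.
\end{enumerate}
\end{definition}

We will repeatedly use the following observation. Suppose a map into a frame restricts to an embedding on each of the four cells of a switch. Then the images of these cells form a switch.

Given frames $M$ and $B$ which intersect in a common substructure $A$ (possibly empty), let $M\oplus_A B$ be their union, with no further relations. This is a frame, and each of its cells lies in $M$ or in $B$.

\begin{lemma}\label{lem:companion}
$T_0$ has a complete model companion $T^*$. Every finite model of $T_0$ embeds in every model of $T^*$.
\end{lemma}
\begin{proof}
Let $B$ be a finite frame with a substructure $A$. Consider the following condition on a tuple $\bar m$ in a model $M\models T_0$: the tuple $\bar m$ enumerates a copy of $A$, and the resulting frame $M\oplus_A B$ has no switch. Since a switch involves only $k+3$ elements, this condition is expressed by a formula $\psi_{A,B}(\bar m)$. Let $T^*$ be $T_0$ together with sentences saying, for all $A$ and $B$, that whenever $\psi_{A,B}(\bar m)$ holds, this copy of $A$ extends to a copy of $B$.

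Every existentially closed model of $T_0$ satisfies $T^*$. Conversely, suppose $M\models T^*$ and $M\seq N\models T_0$. Let $B\seq N$ be finite, and set $A=B\cap M$. The inclusion of $M\oplus_AB$ into $N$ is an embedding on each cell, so $M\oplus_AB$ has no switch. Thus $B$ embeds in $M$ over $A$. So $M$ is existentially closed, and $T^*$ is the model companion of $T_0$.

Finally, the cells of a switch share an element, so disjoint unions of models of $T_0$ are models of $T_0$. This gives completeness of $T^*$ and, taking $A=\emptyset$, the last statement.
\end{proof}

From now on, $\M$ is a monster model of $T^*$.

\begin{lemma}\label{lem:R}
In $T^*$, the formula $R(x_1,\ldots,x_{k+1})$ has $\FOP_k$ but not $\IP_k$.
\end{lemma}
\begin{proof}
Let $X_1,\ldots,X_k,W$, $f$, and $g$ be as in the definition of $P_0(\leq)$. Form a frame with these sets as parts, in which $G$ is complete multipartite and $R(\bar u,w)$ holds if and only if $g(w)\leq f(\bar u)$. A switch would give
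\[
g(w)\leq f(\bar y,u)<g(w')\leq f(\bar y,u')<g(w).
\]
So this frame satisfies $T_0$, and embeds in $\M$. Thus $R$ has $\FOP_k$ by Proposition \ref{prop:ends}.

Suppose $R$ has $\IP_k$, so that it codes every finite $(k+1)$-partite relation. Let $X_1=X_k=W=\{0,1\}$, and let the other $X_i$ be singletons. (Here we use $k\geq2$.) Choose elements $a^i_u$ and $c_w$ such that $R(a^1_{u_1},\ldots,a^k_{u_k},c_w)$ holds if and only if $u_1+u_k+w$ is even. If we fix any two entries of such a tuple, then one of $u_1$, $u_k$, $w$ remains free, and can be chosen to make the sum even. So any two entries occur together in a tuple satisfying $R$, and hence are adjacent. Therefore all of these tuples are cells. The four with $u_1=0$ form a switch, which is a contradiction.
\end{proof}

\subsection{Verification of $\NSOP_5$}

\begin{lemma}\label{lem:nsop5}
$T^*$ is $\NSOP_5$.
\end{lemma}
\begin{proof}
Suppose $\theta(c_i,c_j)$ holds for all $i<j<\omega$. We may assume $(c_i)_{i<\omega}$ is indiscernible and, by model completeness, that $\theta$ is existential. Let $C$ be the set of entries occurring in coordinates where the sequence is constant. By indiscernibility, $c_i$ and $c_j$ have exactly the entries of $C$ in common when $i\neq j$. Let $B$ be a finite substructure of $\M$ which contains $c_0c_1$ and satisfies $\theta(c_0,c_1)$.

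Take five copies $\iota_i\colon B\to B_i$, for $i\in\Z/5\Z$. Glue them by identifying $\iota_{i-1}(c_1)$ with $\iota_i(c_0)$, and call this tuple $d_i$. Let $Z$ be the resulting union, with only the relations coming from the copies. All five copies share one copy of $C$, which we also call $C$. Moreover, $B_{i-1}$ and $B_i$ intersect in $d_i$, and non-consecutive copies intersect in $C$. Since $c_0\mapsto c_1$ is an isomorphism fixing $C$, the copies agree on their intersections. So $Z$ is a frame, and each $B_i$ is a substructure of $Z$.\medskip

\noindent\emph{Claim:} Every cell of $Z$ lies in some $B_i$.

\noindent\emph{Proof:} If the cell has an entry in $B_i$ outside $d_id_{i+1}$, then all neighbors of this entry lie in $B_i$, and we are done. Otherwise, each entry outside $C$ lies in a unique $d_i$. Adjacent entries lie in equal or consecutive tuples $d_i$. Since a $5$-cycle has no triangles, the whole cell lies in $d_id_{i+1}$ for some $i$.\clqed\medskip

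Suppose $Z$ contains a switch. By the claim, its four cells can be placed in at most four of the five copies. By symmetry, assume each of them lies in one of $B_0,\ldots,B_3$. For $0\leq i\leq 3$, choose an automorphism $\sigma_i$ of $\M$ sending $c_0c_1$ to $c_ic_{i+1}$. The embeddings $\sigma_i\circ\iota_i^{-1}\colon B_i\to\M$, for $0\leq i\leq 3$, agree on the intersections of their domains. (Note that $B_0$ and $B_3$ intersect only in $C$.) Their union sends the switch to a switch in $\M$, which is impossible.

So $Z\models T_0$, and $Z$ embeds in $\M$ by Lemma \ref{lem:companion}. Since $\theta$ is existential and $B_i\models\theta(d_i,d_{i+1})$ for all $i\in\Z/5\Z$, the images of $d_0,\ldots,d_4$ form a $\theta$-cycle.
\end{proof}

Lemmas \ref{lem:R} and \ref{lem:nsop5} together give the main result of this section.

\begin{theorem}\label{thm:example}
For $k\geq 2$, the complete theory $T^*$ is $\NSOP_5$, and so does not have the strict order property. In $T^*$, the formula $R$ has $\FOP_k$ but not $\IP_k$.
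\end{theorem}

\begin{remark}
The theory $T^*$ is not $\NIP_k$. Let $\psi(\bar y,u,u')$ say that there is some $w$ such that $R(\bar y,u,w)$ holds and $(\bar y,u',w)$ is a cell on which $R$ fails. Fix pairwise disjoint finite sets $Y_1,\ldots,Y_{k-1},X,X'$ and a relation $S$ on their product. Start with the complete multipartite graph with parts $Y_1,\ldots,Y_{k-1},X\cup X'$. For each $(\bar y,u,u')$ in the product, add an element $w\in U_{k+1}$ adjacent only to the entries of this tuple. Let $R$ hold on $(\bar y,u,w)$ if $(\bar y,u,u')\in S$, and on $(\bar y,u',w)$ otherwise. This frame has no switch, so it embeds in $\M$. There $\psi$ holds on $S$, and it fails on the rest of the product because $\M$ has no switch. So $\psi$ has $\IP_k$.
\end{remark}

We end with the two questions left open by our results.

\begin{problem}\label{prob}
Let $k\geq 2$.
\begin{enumerate}[$(1)$]
\item In an $\NSOP_4$ theory, does every formula with $\FOP_k$ have $\IP_k$?
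\item Does every $\NIP_k$ theory with $\FOP_k$ have the strict order property?
\end{enumerate}
\end{problem}

By Theorem \ref{thm:main}, a counterexample to $(2)$ would have both $\SOP_3$ and $\TP_2$. By Theorem \ref{thm:example}, a proof of $(2)$ would have to use $k$-dependence of formulas other than the one witnessing $\FOP_k$.

\end{document}
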